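\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Abscissas of mean values for Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ordinary Dirichlet series has, for each $p>0$, an abscissa $\sigma(p)$ to the right of which its $p$-th means on vertical lines are bounded. These abscissas go back to Carlson, and for the zeta function their determination contains the Lindel\"of hypothesis.

We determine which functions $\sigma(p)$ occur. They are exactly the convex functions of $1/p$ whose oscillation is at most $1/2$, and those with values in $[1/2,1]$ already occur for series with coefficients $\pm1$. For such series and even $p$ we also find all possible growth exponents of the $p$-th means in the half-plane $\re s>1/2$: convexity and Carlson's inequality are the only restrictions. Both results are unconditional.
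\end{abstract}

\section{Introduction}

An ordinary Dirichlet series
\begin{equation}\label{eq:series}
f(s)=\sum_{n\ge1}a_nn^{-s},\qquad s=\sigma+it,
\end{equation}
often has bounded mean values well beyond its half-plane of absolute convergence. Given $p>0$, one asks on which vertical lines
\begin{equation}\label{eq:bounded}
\frac1{2T}\int_{-T}^T|f(\sigma+it)|^p\dd t=O(1),\qquad T\to\infty .
\end{equation}
The study of this question began with Carlson \cite{Carlson}. An account of his results, and of the convexity theorems of Hardy, Ingham and P\'olya \cite{HIP}, can be found in \cite[Chapter VII]{Titchmarsh}.

The main example is the series
\[
\eta(s)=\sum_{n\ge1}(-1)^{n-1}n^{-s}=(1-2^{1-s})\zeta(s).
\]
The Lindel\"of hypothesis is equivalent to the validity of \eqref{eq:bounded} for $\eta$, for all $\sigma>1/2$ and all $p$. This is known for $p\le4$. It is therefore natural to ask how much of the behaviour of the means is forced by the form \eqref{eq:series} alone.

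For pointwise growth, measured by the Lindel\"of order function $\mu$, this question was raised by Bohr \cite{Bohr}. Kahane \cite{Kahane} proved that $\mu(\sigma+\mu(\sigma)+\frac12)=0$ for every series, showed that the slope of $\mu$ can be close to $-\frac12$, and left the characterization of order functions open (see also \cite{Furmaniak}). Here we answer the corresponding question for the abscissas of mean values. Recent work on Carlson's theorem concerns the existence and the value of the limit in \eqref{eq:bounded}; see Saksman and Seip \cite{SS} and Brevig and Kouroupis \cite{BK1,BK2}. Hilberdink \cite{Hilberdink} used convex conjugates to study which abscissas of power moments are realized by general and arithmetical functions. We know of no earlier characterization for the means of Dirichlet series on vertical lines.

\subsection{The Carlson function}

We say that $f$ has \emph{finite order} in $\re s>\alpha$ if it extends holomorphically to this half-plane and grows at most polynomially in each closed vertical strip contained in it.

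\begin{defn}
For $p>0$, let $\sigma_f(p)$ be the infimum of the real numbers $\alpha$ such that $f$ has finite order in $\re s>\alpha$ and \eqref{eq:bounded} holds for every $\sigma>\alpha$. We call $p\mapsto\sigma_f(p)$ the \emph{Carlson function} of $f$.
\end{defn}

If \eqref{eq:series} converges everywhere, then $\sigma_f\equiv-\infty$. Our main result describes all the other possibilities.

\begin{thm}\label{thm:main}
A function $F:(0,\infty)\to\R$ is the Carlson function of an ordinary Dirichlet series with a finite abscissa of convergence if and only if
\begin{equation}\label{eq:conditions}
u\mapsto F(1/u)\ \text{ is convex},\qquad\text{and}\qquad \sup F-\inf F\le\tfrac12 .
\end{equation}
It is the Carlson function of a series with coefficients $\pm1$ if and only if, in addition, $\frac12\le F\le1$.
\end{thm}

\begin{rem}
The necessity of \eqref{eq:conditions} follows by classical arguments, which also show that $\sigma_f$ is real-valued when the abscissa of convergence is finite. The new part is the sufficiency.
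\end{rem}

\begin{rem}
A bounded convex function on $(0,\infty)$ is non-increasing. Hence \eqref{eq:conditions} gives
\begin{equation}\label{eq:two}
0\le\sigma_f(q)-\sigma_f(p)\le\frac12\Bigl(1-\frac pq\Bigr),\qquad 0<p<q .
\end{equation}
Both bounds are attained for every pair $p<q$ (see Section \ref{sec:examples}).
\end{rem}

\subsection{Growth of the means}

To the left of $\sigma_f(p)$ the means may grow like a power of $T$.

\begin{defn}
Let $f$ have finite order in $\re s>\alpha$. For $\sigma>\alpha$, the \emph{order function in the $p$-th mean} $\mu_{f,p}(\sigma)$ is the infimum of the numbers $\xi\ge0$ such that
\[
\Bigl(\frac1{2T}\int_{-T}^T|f(\sigma+it)|^p\dd t\Bigr)^{1/p}=O(T^\xi),\qquad T\to\infty .
\]
\end{defn}

\begin{thm}\label{thm:order}
Let $p$ be a positive even integer and let $\nu:(\frac12,\infty)\to[0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\nu=\mu_{f,p}$ for a series $f$ with bounded coefficients that has finite order in $\re s>\frac12$.
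\item[(ii)] The same holds with coefficients $\pm1$.
\item[(iii)] $\nu$ is convex, vanishes on $[1,\infty)$, and satisfies
\begin{equation}\label{eq:carlson}
\nu\Bigl(1-\frac{1-\sigma}{1+p\,\nu(\sigma)}\Bigr)=0,\qquad\tfrac12<\sigma<1 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{eq:carlson} is Carlson's inequality (compare \cite[\S7.9]{Titchmarsh}). Our proof that (iii) implies (ii) works for all real $p\ge1$. In the proof that (i) implies (iii), evenness enters only through the estimate \eqref{eq:montgomery}, which for other $p>2$ is a conjecture of Montgomery.
\end{rem}

\begin{rem}
We do not solve the original problem of Bohr and Kahane, which asks for the pointwise order function on the whole half-plane of finite order.
\end{rem}

As in \cite{Bohr,Kahane}, our series are built from a lacunary sum of Dirichlet polynomials. We need a polynomial of length $N$ with a peak of almost maximal size at a height at most $N^A$. Its means, over all intervals $[-T,T]$, must be essentially no larger than the peak and the size of the coefficients require. We take a high power of a short sum, which makes fractional moments accessible, and translate it vertically by a random amount. The random translation replaces the unproved pointwise bounds for zeta sums that one would otherwise need.

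\section{Proof of Theorem \ref{thm:main}}

The only arithmetic ingredients are the divisor bound $d_j(n)=O_{j,\eps}(n^\eps)$ and the following result \cite{MV}.

\begin{thm*}[Mean value theorem]
There is an absolute constant $C$ such that, for all $T,X\ge1$ and all complex numbers $b_n$,
\[
\int_{-T}^T\Bigl|\sum_{n\le X}b_nn^{-it}\Bigr|^2\dd t\le C(T+X)\sum_{n\le X}|b_n|^2 .
\]
\end{thm*}

For a continuous function $g$ on $\R$, and for $p>0$ and $\xi\ge0$, put
\[
M_p(g,T)=\Bigl(\frac1{2T}\int_{-T}^T|g|^p\Bigr)^{1/p},\qquad
\|g\|_{p,\xi}=\sup_{T\ge1}T^{-\xi}M_p(g,T).
\]
The quantity $\|\cdot\|_{p,\xi}^{\min(p,1)}$ is countably subadditive. For a Dirichlet polynomial $P$, these symbols refer to the function $t\mapsto P(it)$. We define $\sigma_f(p,\xi)$ in the same way as $\sigma_f(p)$, with \eqref{eq:bounded} replaced by $\|f(\sigma+i\,\cdot)\|_{p,\xi}<\infty$. Thus $\sigma_f(p)=\sigma_f(p,0)$. The parameter $\xi$ is needed only for Theorem \ref{thm:order}.

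From now on $N$ is a power of $2$. The positive constants $C,c$ may depend on exponents such as $p,\xi,\eps$, but never on $N$, $T$ or $t$.

\subsection{Preliminary claims}

A \emph{block of length $N$} is a polynomial $P(s)=\sum_{N/2\le n\le2N}c_nn^{-s}$. We write $|P|_2=(\sum|c_n|^2)^{1/2}$. Let $j\ge0$ be an integer. By the Cauchy--Schwarz inequality and the divisor bound, the squared moduli of the coefficients of $P^j$ sum to at most $CN^\eps|P|_2^{2j}$. The mean value theorem therefore gives
\begin{equation}\label{eq:even}
\frac1{2T}\int_{-T}^T|P(it)|^{2j}\dd t\le CN^\eps\Bigl(1+\frac{N^j}T\Bigr)|P|_2^{2j},\qquad T\ge1 .
\end{equation}

\begin{claim}\label{clm:l2}
For $p,\eps>0$, every block $P$ of length $N$ satisfies
\[
cN^{-\eps}|P|_2\le\|P\|_{p,0}\le\sqrt{2N}\,|P|_2 .
\]
\end{claim}

\begin{proof}
The upper bound is the Cauchy--Schwarz inequality. For the lower bound we may assume $p<2$. By H\"older's inequality, $M_2\le M_p^\theta M_4^{1-\theta}$ for some $\theta=\theta(p)\in(0,1)$. As $T\to\infty$ we have $M_2(P,T)\to|P|_2$, so \eqref{eq:even} with $j=2$ gives
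\[
|P|_2\le\|P\|_{p,0}^\theta\bigl(CN^{\delta}|P|_2\bigr)^{1-\theta}
\]
for every $\delta>0$. Take $\delta=\theta\eps$.
\end{proof}

We will use the following observation about averages. Let $\gamma\ge1$, and let $g\ge0$ satisfy $\int_{-T}^Tg\le BT^\gamma$ for all $T\ge1$. Put
\[
g^*(t)=\int_\R g(v)(1+|v-t|)^{-\gamma-2}\dd v .
\]
Then
\begin{equation}\label{eq:average}
\int_{-T}^Tg^*\le CBT^\gamma\quad(T\ge1),\qquad g^*(t)\le CB(1+|t|)^\gamma .
\end{equation}
The first bound holds because $\int_{-T}^Tg(t+v)\dd t\le BT^\gamma(1+|v|)^\gamma$. The second follows from the first, since $g^*(t)\le Cg^*(t')$ when $|t-t'|\le1$. Below we always take $\gamma=1+p\xi$.

The next claim is a form of the Plancherel--P\'olya inequality.

\begin{claim}\label{clm:local}
Let $P$ be a block of length $N$. Uniformly for $\sigma$ in a bounded interval,
\begin{align}
\|P(\sigma+i\,\cdot)\|_{p,\xi}&\le CN^{-\sigma}\|P\|_{p,\xi},\label{eq:shift}\\
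|P(\sigma+it)|&\le CN^{-\sigma}(1+|t|)^{1/p+\xi}\|P\|_{p,\xi}.\label{eq:point}
\end{align}
Moreover,
\begin{equation}\label{eq:compare}
\|P\|_{p,\xi}\le C\|P\|_{q,0}\qquad\text{whenever}\quad 0<1/q\le1/p+\xi .
\end{equation}
\end{claim}

\begin{proof}
By \eqref{eq:average}, the first two bounds follow once we show, for each fixed $K>1$, that
\begin{equation}\label{eq:local}
|P(\sigma+it)|^p\le CN^{-p\sigma}\int_\R|P(iv)|^p(1+|v-t|)^{-K}\dd v .
\end{equation}
By H\"older's inequality it is enough to treat $p\le1$. Fix an integer $m\ge K/p$, and set
\[
h(z)=N^{i(t+z)}P\bigl(i(t+z)\bigr)\Bigl(\frac{\sin(z/m)}{z/m}\Bigr)^m .
\]
This entire function is integrable on $\R$, and its Fourier transform is supported in $[-2,2]$. By Fourier inversion, $|h(x+iy)|\le e^{2|y|}\|h\|_{L^1}$. In particular,
\[
\|h\|_{L^1}\le\|h\|_{L^\infty}^{1-p}\|h\|_{L^p}^p\le\|h\|_{L^1}^{1-p}\|h\|_{L^p}^p ,
\]
so $\|h\|_{L^1}\le\|h\|_{L^p}$. Hence
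\[
N^\sigma|P(\sigma+it)|\le|h(-i\sigma)|\le e^{2|\sigma|}\|h\|_{L^p},
\]
which gives \eqref{eq:local}.

For $q\ge p$, the bound \eqref{eq:compare} is H\"older's inequality. For $q<p$, we apply \eqref{eq:point} with the pair $(q,0)$ and obtain
\[
M_p(P,T)^p\le\bigl(CT^{1/q}\|P\|_{q,0}\bigr)^{p-q}M_q(P,T)^q\le CT^{p\xi}\|P\|_{q,0}^p .\qedhere
\]
\end{proof}

\subsection{A formula for the abscissas}

Fix a smooth non-increasing function $V$ that equals $1$ on $[0,\frac54]$ and $0$ on $[2,\infty)$, and put $W(x)=V(x)-V(2x)$. Then $W\ge0$ is supported in $[\frac12,2]$ and equals $1$ on $[1,\frac54]$. Also $\sum_NW(n/N)=1$ for every $n\ge1$. We split a series \eqref{eq:series} into the blocks
\[
f_N(s)=\sum_na_nW(n/N)n^{-s}.
\]

\begin{claim}\label{clm:formula}
If $f$ converges somewhere, then
\begin{equation}\label{eq:formula}
\sigma_f(p,\xi)=\limsup_{N\to\infty}\frac{\log\|f_N\|_{p,\xi}}{\log N}.
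\end{equation}
If $p\ge1$, if $f$ has finite order in $\re s>\alpha$, and if $\|f(\sigma+i\,\cdot)\|_{p,\xi}<\infty$ for one $\sigma>\alpha$, then $\|f_N\|_{p,\xi}=O(N^\sigma)$.
\end{claim}

\begin{proof}
Let $\beta$ be the right-hand side of \eqref{eq:formula}. By \eqref{eq:point}, the sum $\sum_Nf_N$ converges locally uniformly in $\re s>\beta$ to a function of finite order. This function agrees with $f$ for large $\re s$. By \eqref{eq:shift}, its $(p,\xi)$-norm is finite on each line $\sigma>\beta$. Hence $\sigma_f(p,\xi)\le\beta$.

Conversely, let $f$ have finite order in $\re s>\alpha$. The Mellin transform $\widetilde W(z)=\int_0^\infty W(x)x^{z-1}\dd x$ is entire, and decays faster than any power in vertical strips. Mellin inversion and a shift of the contour give, for $\sigma>\alpha$,
\begin{equation}\label{eq:mellin}
f_N(it)=\frac1{2\pi}\int_\R f(\sigma+it+iv)\,\widetilde W(\sigma+iv)\,N^{\sigma+iv}\dd v .
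\end{equation}
If $p\ge1$, H\"older's inequality yields $|f_N(it)|^p\le CN^{p\sigma}g^*(t)$, where $g(v)=|f(\sigma+iv)|^p$. By \eqref{eq:average}, this proves the second assertion, and with it \eqref{eq:formula} for $p\ge1$.

Now let $p<1$ and $\alpha>\sigma_f(p,\xi)$. The function $x\mapsto\|f(x+i\,\cdot)\|_{p,\xi}$ is finite and lower semicontinuous on $(\alpha,\infty)$. By Baire's theorem, each interval $(\alpha,\alpha+\eps)$ contains an interval $[\sigma-\delta,\sigma+\delta]$ on which it is bounded. Put
\[
g(v)=\int_{\sigma-\delta}^{\sigma+\delta}|f(x+iv)|^p\dd x ,
\]
so that $\int_{-T}^Tg=O(T^\gamma)$. Since $|f|^p$ is subharmonic, $|f(\sigma+iv)|^p\le C\int_{v-\delta}^{v+\delta}g$. Thus \eqref{eq:mellin} gives
\[
|f_N(it)|^p\le CN^{p\sigma}\sup_v\frac{|f(\sigma+iv)|^p}{(1+|v-t|)^{\gamma+2}}\le CN^{p\sigma}g^*(t).
\]
By \eqref{eq:average} we get $\beta\le\sigma<\alpha+\eps$, and \eqref{eq:formula} follows.
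\end{proof}

\subsection{A polynomial with a high peak and small means}

\begin{claim}\label{clm:peak}
Let $A\ge0$, let $\eps>0$, and let $\mathcal S\subset(0,\infty)$ be finite. For arbitrarily large $N$ there is a polynomial $P(s)=\sum_{N\le n\le5N/4}c_nn^{-s}$, with $c_n\in[-1,1]$, such that
\begin{align}
&\|P\|_{p,0}\le\max\bigl\{N^{1/2},N^{1-A/p}\bigr\}\quad\text{for all }p\in\mathcal S,\label{eq:small}\\
&|P(i\tau)|\ge N^{1-\eps}\quad\text{for some }\tau\in[0,N^A].\label{eq:peak}
\end{align}
\end{claim}

\begin{proof}
Fix an integer $k$ such that $4/(kp)<\eps/2$ for all $p\in\mathcal S$. In this proof, constants may also depend on $k$, $A$ and $\mathcal S$. For a large power of two $L$, put
\[
N=L^k,\qquad Q(s)=\sum_{L\le m\le(5/4)^{1/k}L}m^{-s},\qquad D=Q^k .
\]
The coefficients of $D$ are supported in $[N,\frac54N]$ and lie between $0$ and $d_k(n)$. Furthermore, $D(0)\ge cN$, $|Q(it)|\le L$ and $|Q|_2^2\le L$.

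We first show that, for $p\in\mathcal S$,
\begin{equation}\label{eq:D}
M_p(D,T)^p\le CL^2\max\bigl\{N^{p/2},N^p/T\bigr\},\qquad T\ge1 .
\end{equation}
Let $J=\lceil kp/2\rceil$. By \eqref{eq:even}, the mean of $|Q|^{2j}$ over $[-T,T]$ is at most $CL^{j+1}$ whenever $0\le j\le J$ and $T\ge L^j$. If $T\ge L^J$, then H\"older's inequality gives
\[
M_p(D,T)^p\le(CL^{J+1})^{kp/(2J)}\le CLN^{p/2}.
\]
Otherwise $L^j\le T<L^{j+1}$ for some integer $0\le j<kp/2$, and
\[
M_p(D,T)^p\le L^{kp-2j}\cdot CL^{j+1}\le CL^2N^p/T .
\]
This proves \eqref{eq:D}.

Next put $H=N^A$ and $B_p=\max\{N^{p/2},N^p/H\}$. Let $\tau$ be uniformly distributed in $[0,H]$, and set $R(s)=D(s-i\tau)$. If $T\ge H$, then for every value of $\tau$
\[
M_p(R,T)^p\le2M_p(D,2T)^p\le CL^2B_p .
\]
If $1\le T\le2H$, then by Fubini's theorem and \eqref{eq:D},
\[
\E\,M_p(R,T)^p\le\frac1H\int_{-3H}^{3H}|D(iv)|^p\dd v\le CL^2B_p .
\]
The supremum of $M_p(R,T)^p$ over $1\le T\le H$ is at most twice its sum over the powers of two in $[1,2H]$, and there are $O(\log L)$ of these. Therefore
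\[
\E\sum_{p\in\mathcal S}\frac{\|R\|_{p,0}^p}{B_p}\le CL^2\log L\le L^4
\]
for large $L$. We fix a value of $\tau$ such that $\|R\|_{p,0}^p\le L^4B_p$ for all $p\in\mathcal S$.

Write $R=R_1+iR_2$, where $R_1$ and $R_2$ have real coefficients. Both satisfy $|R_l(it)|\le\frac12(|R(it)|+|R(-it)|)$, and hence $\|R_l\|_{p,0}\le C\|R\|_{p,0}$. Since $R(i\tau)=D(0)\ge cN$, one of them has modulus at least $cN/2$ at $i\tau$. Let $P$ be this polynomial multiplied by $N^{-\eps/2}$. For large $L$, its coefficients lie in $[-1,1]$ by the divisor bound, and \eqref{eq:peak} holds. Finally, \eqref{eq:small} holds because $CL^{4/p}\le N^{\eps/2}$, by the choice of $k$.
\end{proof}

\subsection{Construction of the series}

\begin{claim}\label{clm:series}
Let $\varphi:(0,\infty)\to[\frac12,1]$ be convex. There is a series $f$ with coefficients $\pm1$ such that
\[
\max\bigl\{\sigma_f(p,\xi),\tfrac12\bigr\}=\varphi\Bigl(\frac1p+\xi\Bigr)\qquad\text{for all }p>0,\ \xi\ge0 .
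\]
\end{claim}

\begin{proof}
Fix a supporting line of $\varphi$ at each positive rational number. Since $\varphi$ is continuous and its slopes are locally bounded, $\varphi$ is the supremum of these lines. Let $u_1,u_2,\dots$ be a sequence of positive rationals in which each one appears infinitely often, and write the line at $u_j$ as $u\mapsto\theta_j-A_ju$. Then $A_j\ge0$ because $\varphi$ is non-increasing, and $\theta_j\le1$ because $\varphi\le1$.

Apply Claim \ref{clm:peak} with $A=A_j$, $\eps=1/j$ and $\mathcal S=\{1/u_1,\dots,1/u_j\}$. We obtain polynomials $P_j$, whose lengths $N_j$ we take to be strictly increasing. Put
\[
G(s)=\sum_{j\ge1}N_j^{\theta_j-1}P_j(s)=\sum_{n\ge1}b_nn^{-s}.
\]
The supports of the $P_j$ are disjoint, so $b_n\in[-1,1]$. By the choice of $W$, we have $G_{N_j}=N_j^{\theta_j-1}P_j$, and all the other blocks $G_N$ vanish.

Fix $p$ and $\xi$, and let $u=1/p+\xi$. If $0<r\le u$ is rational, then \eqref{eq:compare} and \eqref{eq:small} give, for all large $j$,
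\[
\|G_{N_j}\|_{p,\xi}\le C\|G_{N_j}\|_{1/r,0}\le C\max\bigl\{N_j^{\theta_j-1/2},N_j^{\theta_j-A_jr}\bigr\}\le CN_j^{\varphi(r)} .
\]
On the other hand, \eqref{eq:point} and \eqref{eq:peak} give
\[
\|G_{N_j}\|_{p,\xi}\ge cN_j^{\theta_j-A_ju-1/j}.
\]
Neither constant depends on $j$. By Claim \ref{clm:formula}, the first bound gives $\sigma_G(p,\xi)\le\varphi(r)$, and we let $r\to u$. The second gives $\sigma_G(p,\xi)\ge\varphi(u)$, because each of our lines is used infinitely often. Thus
\begin{equation}\label{eq:G}
\sigma_G(p,\xi)=\varphi(1/p+\xi).
\end{equation}

It remains to round the coefficients. Let $a_n$ be independent random signs with $\E a_n=b_n$. Let $f$ be the corresponding series, and put $Z=f-G$. The coefficients of $Z$ are independent, centered, and bounded by $2$. By Hoeffding's inequality, for each integer $j\ge1$ we have $\E|Z_N(it)|^{2j}\le CN^j$, uniformly in $t$. We sum this bound over the powers of two $T\le2N^j$, as before, and use \eqref{eq:even} for $T\ge N^j$. The result is
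\[
\E\|Z_N\|_{2j,0}^{2j}\le CN^{j+\eps}.
\]
Hence $\sum_NN^{-j-2\eps}\|Z_N\|_{2j,0}^{2j}$ is almost surely finite, for all $j$ and all rational $\eps>0$. Fix signs with this property. By Claim \ref{clm:formula} and H\"older's inequality, $\sigma_Z(p,\xi)\le\frac12$ for all $p$ and $\xi$. Since
\[
\sigma_f\le\max\{\sigma_G,\sigma_Z\}\qquad\text{and}\qquad\sigma_G\le\max\{\sigma_f,\sigma_Z\},
\]
the claim follows from \eqref{eq:G}.
\end{proof}

\subsection{Completing the proof}

Let $f$ have a finite abscissa of convergence, and put
\[
\beta=\limsup_{N\to\infty}\frac{\log|f_N|_2}{\log N}.
\]
The coefficients of $f$ grow at most polynomially, and they do not decay faster than every power, so $\beta$ is finite. By Claims \ref{clm:l2} and \ref{clm:formula},
\begin{equation}\label{eq:strip}
\beta\le\sigma_f(p)\le\beta+\tfrac12,\qquad p>0 .
\end{equation}
For coefficients $\pm1$ we have $\beta=\frac12$. If $f_N\ne0$, then $u\mapsto\log M_{1/u}(f_N,T)$ is convex, by H\"older's inequality. Suprema and upper limits preserve convexity, so \eqref{eq:formula} shows that $u\mapsto\sigma_f(1/u)$ is convex. This proves the necessity in both statements of the theorem.

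Conversely, let $F$ satisfy \eqref{eq:conditions}. If $\frac12\le F\le1$, apply Claim \ref{clm:series} with $\varphi(u)=F(1/u)$. The resulting series has $\sigma_f\ge\frac12$ by \eqref{eq:strip}, and therefore $\sigma_f=F$. In general, choose $\kappa\in\R$ such that $\frac12\le F-\kappa\le1$, and a series $f$ with coefficients $\pm1$ and Carlson function $F-\kappa$. Then $f(s-\kappa)$ has a finite abscissa of convergence, and its Carlson function is $F$.\hfill$\square$

\section{Proof of Theorem \ref{thm:order}}

Clearly (ii) implies (i). If $p\ge1$ and $f$ has finite order in $\re s>\frac12$, then by Claim \ref{clm:formula}, for $\sigma>\frac12$,
\begin{equation}\label{eq:link}
\sigma_f(p,\xi)<\sigma\ \Longrightarrow\ \|f(\sigma+i\,\cdot)\|_{p,\xi}<\infty\ \Longrightarrow\ \sigma_f(p,\xi)\le\sigma .
\end{equation}

\subsection{Necessity}

Assume (i). The conditions in (iii) are classical, and we derive them for completeness. Take points $\frac12<x_0<x_1$ and numbers $\xi_0>\nu(x_0)$, $\xi_1>\nu(x_1)$. For $0<\lambda<1$, put $x_\lambda=(1-\lambda)x_0+\lambda x_1$, and define $\xi_\lambda$ likewise. By Claim \ref{clm:formula}, $M_p(f_N,T)\le CN^{x_l}T^{\xi_l}$ for $l=0,1$. Taking a geometric mean gives $\sigma_f(p,\xi_\lambda)\le x_\lambda$. Hence $\nu(x_\lambda)\le\xi_{\lambda'}$ for all $0<\lambda'<\lambda$. Letting $\lambda'\to\lambda$, we see that $\nu$ is convex, and so continuous. By absolute convergence it vanishes on $(1,\infty)$, and thus on $[1,\infty)$.

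Since $p$ is even and the coefficients are bounded, \eqref{eq:even} gives
\begin{equation}\label{eq:montgomery}
M_p(f_N,T)\le CN^\eps\bigl(N^{1/2}+NT^{-1/p}\bigr).
\end{equation}
Let $\frac12<\sigma<1$ and $\xi>\nu(\sigma)$, so that we also have $M_p(f_N,T)\le CN^\sigma T^\xi$. A weighted geometric mean shows that
\[
\min\bigl\{N^\sigma T^\xi,NT^{-1/p}\bigr\}\le N^\alpha,\qquad\text{where}\quad\alpha=1-\frac{1-\sigma}{1+p\xi}>\frac12 .
\]
Thus $\|f_N\|_{p,0}\le CN^{\alpha+\eps}$, and $\nu$ vanishes on $(\alpha,\infty)$ by Claim \ref{clm:formula}. Letting $\xi\to\nu(\sigma)$ gives \eqref{eq:carlson}.

\subsection{Sufficiency}

Assume (iii). We first find a convex function $m\ge0$ on $(\frac12,\infty)$ that vanishes on $[1,\infty)$ and satisfies
\begin{equation}\label{eq:m}
\nu=\max\{m-1/p,0\}.
\end{equation}
If $\nu\equiv0$, take $m\equiv0$. Otherwise the zero set of $\nu$ is $[\omega,\infty)$ for some $\omega\in(\frac12,1]$. For $\frac12<\sigma<\omega$, condition \eqref{eq:carlson} says that $\omega\le1-(1-\sigma)/(1+p\nu(\sigma))$. Hence $\omega<1$ and
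\[
\nu(\sigma)\ge\frac{\omega-\sigma}{p(1-\omega)} .
\]
The left derivative of $\nu$ at $\omega$ is therefore at most $-1/(p(1-\omega))$. It follows that
\[
m(\sigma)=\begin{cases}\nu(\sigma)+\dfrac1p,&\sigma\le\omega,\\[2ex]
\dfrac{\max\{1-\sigma,0\}}{p(1-\omega)},&\sigma\ge\omega,\end{cases}
\]
is convex, and it satisfies \eqref{eq:m}.

Now put $\varphi(u)=\inf\{\sigma>\frac12:m(\sigma)\le u\}$ for $u>0$. This function is convex, takes values in $[\frac12,1]$, and tends to $\frac12$ as $u\to\infty$. The series $f$ given by Claim \ref{clm:series} therefore has finite order in $\re s>\frac12$.

Let $\sigma>\frac12$ and $\xi\ge0$. If $m(\sigma)<1/p+\xi$, then $\varphi(1/p+\xi)<\sigma$, and $\|f(\sigma+i\,\cdot)\|_{p,\xi}$ is finite by \eqref{eq:link}. If this norm is finite, then $\varphi(1/p+\xi)\le\sigma$ by \eqref{eq:link}, and so $m(\sigma)\le1/p+\xi$. In view of \eqref{eq:m}, this means that $\mu_{f,p}=\nu$.\hfill$\square$

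\section{Examples}\label{sec:examples}

All the series in this section have coefficients $\pm1$, like $\eta$.

\subsection{A prescribed number of bounded moments}

Fix $p_0>0$. By Theorem \ref{thm:main}, there is a series with
\[
\sigma_f(p)=\max\Bigl\{\frac12,\,1-\frac{p_0}{2p}\Bigr\}.
\]
Its $p$-th means are bounded on all the lines $\sigma>\frac12$ exactly when $p\le p_0$. It gives equality on the right of \eqref{eq:two} when $p=p_0$, and on the left when $q\le p_0$. For $p_0=4$ we get $\sigma_f(2k)=1-1/k$ for all $k\ge2$, which is the classical upper bound for the zeta function \cite[\S7.7]{Titchmarsh}.

\subsection{Interpolation between known moments}

We have $\sigma_\eta(4)=\frac12$, and Heath-Brown \cite{HB} proved that $\sigma_\eta(8)\le\frac58$. Convexity then gives $\sigma_\eta(6)\le\frac7{12}$. The function
\[
F(p)=\max\Bigl\{\frac12,\ \frac34-\frac1p,\ 1-\frac3p\Bigr\}
\]
satisfies \eqref{eq:conditions}, and takes the values $\frac12,\frac7{12},\frac58$ at $p=4,6,8$. So the two moment bounds and the size of the coefficients cannot by themselves give a better result than $\frac7{12}$.

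\subsection{A strictly increasing Carlson function}

There is a series with $\sigma_f(p)=\frac12(1+e^{-1/p})$. It has finite order in $\re s>\frac12$, yet there is no $p>0$ for which its $p$-th means are bounded on every line of that half-plane.

\end{document}
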